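\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage[inline]{enumitem}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\until}{\mathbin{\mathbf{U}}}
\newcommand{\release}{\mathbin{\mathbf{R}}}
\newcommand{\lty}{\mathsf{lty}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\inb}{\mathit{in}}
\newcommand{\outb}{\mathit{out}}
\newcommand{\send}{s_{\mathrm{end}}}

\begin{document}
\title{Taking the Resolution out of the Exponent: Compact Tableaux for Signal Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tableau for Signal Temporal Logic (STL) over continuous time must remember
when its pending obligations arose. For a formula of size $n$ whose timing
intervals have resolution $r$, Yu, Lee, and Bae construct a tableau with $O(nr)$
clocks and $2^{O(nr)}$ states that has to move only when a subformula changes
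its truth value. We obtain the same guarantees, in the same model, with $O(nr)$
clocks, $2^{O(n)}$ states, and $2^{O(n)}r^2$ transitions. The number of states
no longer depends on the timing constants, and the total size is polynomial in
$r$, with a degree that does not depend on the formula. The main ingredient is a
scheme for assigning clocks to obligations under which $O(n+\log r)$ bits
identify all the clocks used at one instant. A second scheme gives $n^{O(n)}r$
transitions. We also prove that $\Omega(nr)$ clocks, $2^{\Omega(n)}$ states, and
$2^{\Omega(n)}r$ transitions are necessary. The optimal tableau therefore has
$\Theta(nr)$ clocks, $2^{\Theta(n)}$ states, and $2^{\Theta(n+\log r)}$
transitions in the worst case.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A tableau for discrete-time temporal logic needs one bit per subformula, so a
formula of size $n$ has a tableau with $2^{O(n)}$ states~\cite{gpvw}. In
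continuous time, one bit is not enough. To check
$\square(\mathit{req}\to\Diamond_{[a,b]}\mathit{ack})$, a formula of Signal
Temporal Logic (STL)~\cite{mn}, a tableau must keep about $b/(b-a)$ requests in
mind, each with its own time stamp. The largest such ratio in a formula is its
\emph{resolution} $r$~\cite{fmnp}. Time stamps are stored in clocks, so the
number of clocks grows with $r$. Must the tableau itself grow exponentially
with $r$?

Yu, Lee, and Bae~\cite{ylb} recently constructed a tableau for STL over finite
signals with $O(nr)$ clocks and $2^{O(nr)}$ states. It recognizes a satisfying
signal along \emph{every} partition of time on which all subformulas have
constant truth values. It thus needs no transitions beyond those forced by the
signal. This matters when the tableau is composed with a hybrid system, where
jumps make reachability analysis expensive.

Existing work reduces the cost of a single operator. Over timed words, the
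exponential dependence on $r$ can be avoided by handling the pending obligations
of an operator in a fixed order~\cite{mightyppl}, or by using a richer automaton
model with clock renaming~\cite{aggs}. Polynomial bounds for the individual
operators multiply, however, to $r^{O(n)}$. The obstacle is easy to see. Each
operator maintains a queue of clocks, all queues may be accessed at the same
instant, and a single transition must name the clocks accessed in every queue.
Independent queue pointers take about $n\log r$ bits to describe.

This paper removes that obstacle in two steps. First, we implement each queue by
a \emph{delay channel} that has four control states and no pointers. A
transition guesses which clock to use, and the channel is sound whatever it
guesses (Section~\ref{sec:channels}). Second, we show that the guesses of all
channels can be coordinated so that they come from one fixed set of
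$2^{O(n)}r^2$ patterns. Channels of comparable speed derive their clock indices
from a common approximation of the current time. Events of a much slower channel
are rare on the scale of a fast one, and are indexed by counting. These counts
vary so little from one channel to the next that $O(n)$ bits describe all of
them (Section~\ref{sec:address}).

Our contributions, summarized in Table~\ref{tab:summary}, are:
\begin{enumerate*}[label=(\arabic*)]
\item \emph{A compact tableau}: a sound and complete tableau with $2^{O(n)}$
states and $2^{O(n)}r^2$ transitions, under the hypotheses of~\cite{ylb} and with
the same order of clocks (Theorem~\ref{thm:main}).
\item \emph{Linear dependence on the resolution}: an alternative bound of
$n^{O(n)}r$ transitions, which is optimal in $r$ for each fixed formula size.
\item \emph{Lower bounds}: one family of formulas that requires $\Omega(nr)$
clocks, $2^{\Omega(n)}$ states, and $2^{\Omega(n)}r$ transitions, even if the
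tableau may choose its own partition (Theorem~\ref{thm:lower}).
\end{enumerate*}
The bound on clocks is tight up to a constant factor, and the other two are
tight up to a constant factor in the exponent. We do not settle whether
$2^{O(n)}r$ transitions suffice.

\begin{table}[h]
\caption{Tableau size for formulas of size $n$ and resolution $r$.}
\label{tab:summary}
\begin{tabular}{lccc}
\toprule
 & Clocks & States & Transitions\\
\midrule
Yu, Lee, and Bae~\cite{ylb} & $O(nr)$ & $2^{O(nr)}$ & not stated\\
Theorem~\ref{thm:main} & $O(nr)$ & $2^{O(n)}$ & $r\cdot\min\{2^{O(n)}r,\;n^{O(n)}\}$\\
Theorem~\ref{thm:lower} (lower bound) & $\Omega(nr)$ & $2^{\Omega(n)}$ & $2^{\Omega(n)}r$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries: STL and Tableaux}
\label{sec:prelim}

We use the logic and the tableau model of~\cite{ylb}. None of our proofs depends
on the results of that paper.

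\paragraph{Signal Temporal Logic.}
A \emph{signal} is a function $\sigma:[0,\tau)\to\mathbb R^X$, where $X$ is a
finite set of variables and $0<\tau<\infty$. Formulas are built from
$\mathit{true}$, $\mathit{false}$, and \emph{atoms} $f(\vec x)\bowtie0$ with
$\wedge$, $\vee$, $\until$, $\release$, $\Diamond_I$, and $\square_I$. Here
${\bowtie}\in\{<,\le,=,\ge,>\}$, and $I$ is either $[a,b]$ with
$0\le a<b<\infty$ or $[a,\infty)$, in which case we put $b=\infty$. As
in~\cite{ylb}, negation and timed until are assumed to have been rewritten into
this form.

Let $\sem\theta\subseteq[0,\tau)$ be the set of times at which $\theta$ holds on
$\sigma$. Atoms and Boolean connectives are interpreted pointwise. The temporal
operators act on sets $P,Q\subseteq[0,\tau)$ by
\[
P\until Q=\{t\mid\exists t'\ge t.\ t'\in Q\text{ and }[t,t']\subseteq P\},
\qquad
\Diamond_IP=\{t\in[0,\tau)\mid(t+I)\cap P\ne\emptyset\},
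\]
and by $P\release Q=(P^c\until Q^c)^c$ and $\square_IP=(\Diamond_IP^c)^c$, with
complements taken in $[0,\tau)$. All these operations are monotone. The signal
\emph{satisfies} $\varphi$ if $0\in\sem\varphi$.

The size $|\varphi|$ is the number of distinct subformulas of $\varphi$; we
assume that it is at least $2$. Let $r(I)=\lceil b/(b-a)\rceil$ if $b<\infty$,
and $r(I)=1$ otherwise. The \emph{resolution} $r(\varphi)$ is the largest $r(I)$
in $\varphi$, or $1$ if $\varphi$ has no timed operator.

\paragraph{Cuts and Partitions.}
A \emph{cut} is a pair $(t,m)$ of a real number and a \emph{marker}
$m\in\{\bullet,\circ\}$. We think of $(t,\bullet)$ as lying just before $t$ and
of $(t,\circ)$ as lying just after it. Cuts are ordered lexicographically with
$\bullet<\circ$, the symbol $\infty$ lies above all cuts, and $(t,m)+d=(t+d,m)$.
The interval between two cuts is
\[
\langle\kappa,\kappa'\rangle=\{t\mid\kappa\le(t,\bullet)\text{ and }(t,\circ)\le\kappa'\}.
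\]
It is nonempty exactly when $\kappa<\kappa'$. A \emph{partition} $\mathcal J$ of
$[0,\tau)$ is given by cuts
$(0,\bullet)=\kappa_0<\kappa_1<\dots<\kappa_N=(\tau,\bullet)$, and its intervals
are $J_i=\langle\kappa_i,\kappa_{i+1}\rangle$. We write $t_i$ for the time of
$\kappa_i$. The partition is \emph{fully stable} for $\varphi$ if $\sem\theta$ is
a union of its intervals for every subformula $\theta$. A signal that has such a
partition has \emph{finite variability} for $\varphi$.

\paragraph{Tableaux.}
A \emph{tableau} for $\varphi$ has finitely many states, clocks, and transitions.
Some states are \emph{final}, and some transitions are \emph{initial}, meaning
that they have no source. A transition carries a \emph{guard} $C$, which is a
conjunction of constraints $c\bowtie a$, and a set $\Lambda$ of \emph{resets}
$c:=a$, where $c$ is a clock and $a\ge0$ is a constant. A state is labeled by a
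set of judgements of the following kinds, evaluated at a position
$i\in\{0,\dots,N\}$:
\begin{itemize}
\item $[\mu]$, for an atom $\mu$ of $\varphi$, holds if $i<N$ and
$J_i\subseteq\sem\mu$;
\item $\lty(m)$ holds if $m$ is the marker of $\kappa_i$;
\item $\ast$ holds if $i=N$.
\end{itemize}
A \emph{run} is a path $(C_0,\Lambda_0)s_0\cdots(C_e,\Lambda_e)s_e$ that begins
with an initial transition. Given a clock valuation $\alpha_0$ with nonnegative
values, let $\alpha_{i+1}=\alpha_i[\Lambda_i]+(t_{i+1}-t_i)$. The run
\emph{matches} $\sigma$ and $\mathcal J$ from $\alpha_0$ if $e\le N$ and, for all
$i\le e$, the valuation $\alpha_i$ satisfies $C_i$ and the label of $s_i$ holds
at position $i$. The tableau \emph{recognizes} $\sigma$ with respect to
$\mathcal J$ if some run that ends in a final state matches $\sigma$ and
$\mathcal J$ from every $\alpha_0$.

\begin{definition}
A tableau for $\varphi$ is \emph{sound} if every signal that it recognizes
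satisfies $\varphi$. It is \emph{complete} if it recognizes every signal
satisfying $\varphi$ with respect to every fully stable partition. It is
\emph{weakly complete} if it recognizes every satisfying signal of finite
variability with respect to some partition.
\end{definition}

The finite tableau theorem of~\cite{ylb} provides a sound and complete tableau
with $O(|\varphi|\,r(\varphi))$ clocks and $2^{O(|\varphi|\,r(\varphi))}$ states.

\section{Timed Operators and Delay Channels}
\label{sec:channels}

\subsection{Timed Operators as Delays}

Each truth change of $\Diamond_I\psi$ announces a truth change of $\psi$ a fixed
time later. This observation underlies the temporal testers of~\cite{mnp,fmnp}.
We need an exact form of it for finite signals and arbitrary endpoints.

Let $P\subseteq[0,\tau)$ be a finite union of intervals. We say that $P$
\emph{rises} at the left cut, and \emph{falls} at the right cut, of each of its
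connected components. A \emph{gap} of $P$ is a component of
$[0,\infty)\setminus P$. For a timing interval $I$ with endpoints $a$ and $b$, a
gap $\langle\lambda,\rho\rangle$ is \emph{long} if $\rho=\infty$, or if
$b<\infty$ and $\lambda+(b-a)<\rho$.

\begin{example}
Let $I=[2,3]$, $\tau=10$, and $P=[4,6]\cup(7,9)$. The long gaps are $[0,4)$ and
$[9,\infty)$. The set $\Diamond_IP=[1,7)$ rises three time units before the first
one ends, and falls two time units before the second one starts. If we remove
$6$ from $P$, the gap $[6,7]$ becomes long, and $\Diamond_IP$ loses the point $4$.
\end{example}

\begin{lemma}
\label{lem:edges}
Let $P,O\subseteq[0,\tau)$ be finite unions of intervals. Then $O=\Diamond_IP$
if and only if the following hold for every cut $\kappa>\kappa_0$:
\begin{itemize}
\item[(F)] $O$ falls at $\kappa$ iff a long gap of $P$ starts at $\kappa+a$;
\item[(R)] $O$ rises at $\kappa$ iff $b<\infty$ and a long gap of $P$ ends at
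$\kappa+b$.
\end{itemize}
In that case, any two falls, and any two rises, at cuts above $\kappa_0$ are at
least $b-a$ apart in time. In particular, there is at most one fall if $b=\infty$.
\end{lemma}

\begin{proof}
A time $t\ge0$ lies outside $\Diamond_IP$ iff $t+I$ is contained in a gap. For a
gap $\langle\lambda,\rho\rangle$, the set of real $t$ with
$t+I\subseteq\langle\lambda,\rho\rangle$ is empty unless the gap is long. For a
long gap it is the nonempty interval $\langle\lambda-a,\rho-b\rangle$, where
$\infty-b$ is read as $\infty$.

Suppose that a long gap $\langle\lambda,\rho\rangle$ precedes a long gap
$\langle\lambda',\rho'\rangle$. Then $b<\infty$ and $\rho<\lambda'$, so
$\rho-b<\lambda'-a$. The two resulting intervals are therefore separated by a
nonempty interval. Hence these intervals, restricted to $[0,\infty)$, are the
gaps of $\Diamond_IP$, and $\Diamond_IP$ satisfies (F) and (R). No other set
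does: a finite union of intervals in $[0,\tau)$ is determined, from right to
left, by its rises and falls above $\kappa_0$. The separation claim follows from
$\lambda+(b-a)<\rho<\lambda'$ and $\rho+(b-a)<\lambda'+(b-a)<\rho'$.
\end{proof}

\subsection{Channels without Pointers}

By Lemma~\ref{lem:edges}, a tableau has to check that one set of times is a
translate of another. A channel does this by starting a clock at each time of
the first set and testing it at the corresponding time of the second. The
difficulty is to ensure that no started clock is overwritten or forgotten,
without recording in the state which clocks are in use. We let the clock values
carry this information.

\begin{definition}
A \emph{bank} with delay $d>0$ and $M$ slots has clocks $x_1,\dots,x_M,y$ and a
status, \emph{idle} or \emph{busy}. It starts idle, with $y=0$ and $x_\nu=2d$ for
all $\nu$. Besides doing nothing, it can perform these operations:
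\begin{center}
\begin{tabular}{llll}
\toprule
Operation & Status & Guard & Resets\\
\midrule
$\op{put}(\nu)$ & any $\to$ busy & $x_\nu\ge2d$ & $x_\nu:=0$; also $y:=0$ if idle\\
$\op{get}(\nu)$ & busy $\to$ busy & $x_\nu=d$ & $x_\nu:=2d$\\
$\op{close}(\nu)$ & busy $\to$ idle & $x_\nu=d$, $y<2d$, $x_{\nu'}\ge2d$ for all $\nu'\ne\nu$ & $x_\nu:=2d$\\
\bottomrule
\end{tabular}
\end{center}
A \emph{channel} consists of two such banks. In one \emph{step}, each bank
performs at most one operation. The step contains at most one $\op{put}$, called
a \emph{write}, and at most one $\op{get}$ or $\op{close}$, called a \emph{read}.
An \emph{execution} is a finite sequence of steps, at nondecreasing times, whose
guards hold and after which both banks are idle.
\end{definition}

\begin{lemma}
\label{lem:channel-sound}
If an execution writes at the set of times $W$, then it reads at the set of
times $W+d$.
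\end{lemma}

\begin{proof}
Consider one bank, and call a slot \emph{occupied} if its clock was last reset by
a $\op{put}$. An unoccupied slot always has $x_\nu\ge2d$. Take a busy period,
from a $\op{put}$ at time $T$ to the next $\op{close}$ at time $T'$, and assume
inductively that no slot is occupied before it. The guard on $y$ gives
$T'-T<2d$. Hence every occupied slot has $x_\nu<2d$ throughout the period.

It follows that a $\op{put}$ acts only on an unoccupied slot. A read acts only on
an occupied slot, exactly $d$ time units after the $\op{put}$ that occupied it.
The guard of $\op{close}$ ensures that no slot is occupied afterwards. So the
writes and reads of the period are paired at distance $d$.
\end{proof}

Conversely, a channel can process any set of writes, provided that nearby writes
use different slots. Let $[M]=\{1,\dots,M\}$. A map $\chi:W\to[M]$ is
\emph{$d$-proper} if $\chi(w)\ne\chi(w')$ whenever $0<|w-w'|<d$.

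\begin{lemma}
\label{lem:channel-complete}
Let $W\subseteq[0,\infty)$ be finite and let $\chi:W\to[M]$ be $d$-proper. There
is an execution, with one step at each time of $W\cup(W+d)$, that writes slot
$\chi(w)$ at time $w$ and reads slot $\chi(w)$ at time $w+d$ for every $w\in W$,
and does nothing else.
\end{lemma}

\begin{proof}
Assign $w$ to epoch $e=\fl{w/d}$ and to bank $e\bmod2$. Use $\op{close}$ for the
last read of each epoch and $\op{get}$ for the others. The writes of epoch $e$
lie in $[ed,(e+1)d)$ and its reads lie in $[(e+1)d,(e+2)d)$. Thus epochs that
share a bank do not overlap, and a simultaneous write and read use different
banks. The writes of one epoch use distinct slots, and its last read comes less
than $2d$ after its first write. All guards therefore hold.
\end{proof}

\section{Addressing Several Channels at Once}
\label{sec:address}

A tableau runs all its channels synchronously, so each transition names up to
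two slots of every channel. If slots are allocated in round-robin order, $k$
channels produce $r^{\Theta(k)}$ combinations. This section shows that far fewer
suffice. We may choose the allocation with knowledge of the entire signal,
because the tableau is nondeterministic and Lemma~\ref{lem:channel-sound} holds
for every choice of slots.

Fix delays $0<d_1\le\dots\le d_k$ and an integer $r\ge1$.

\begin{definition}
A \emph{schedule} is a tuple $(W_1,\dots,W_k)$ of finite sets of reals such that
distinct elements of $W_j$ are at least $d_j/r$ apart. An \emph{addressing} of it
with $M$ slots is a tuple of $d_j$-proper maps $\chi_j:W_j\to[M]$. A
\emph{pattern} is a vector $(p_j,p'_j)_{j\le k}\in[M]^{2k}$. It \emph{serves} a
time $t$ if, for every $j$,
\[
t\in W_j\ \Rightarrow\ p_j=\chi_j(t),
\qquad
t-d_j\in W_j\ \Rightarrow\ p'_j=\chi_j(t-d_j).
\]
A set $\mathcal F$ of patterns is \emph{universal} if every schedule has an
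addressing under which every time is served by a member of $\mathcal F$.
\end{definition}

\subsection{Cells, Blocks, and Rare Events}

Let $D$ be the least power of two greater than $2r$, so that $D\le4r$. Let
$\delta_j$ be the power of two, with exponent in $\mathbb Z$, that satisfies
$d_j/(2r)<\delta_j\le d_j/r$. Put $B_j=D\delta_j$, and note that $d_j<B_j$. The
\emph{$j$-cells} are the intervals $[z\delta_j,(z+1)\delta_j)$ and the
\emph{$j$-blocks} are the intervals $[zB_j,(z+1)B_j)$, for $z\in\mathbb Z$. Both
grids become coarser as $j$ grows. Let $\beta_j(t)$ be the left endpoint of the
$j$-block containing $t$.

We will use two elementary facts.
\begin{itemize}
\item[(A1)] Let $\delta_*\le\delta$ and $L,L_*\ge1$ be powers of two with
$L\delta\le L_*\delta_*$. Then $\fl{t/\delta_*}\bmod L_*$ determines
$\fl{t/\delta}\bmod L$. Indeed, $\fl{t/\delta}$ is the integer quotient of
$\fl{t/\delta_*}$ by $\delta/\delta_*$, and $L\delta/\delta_*$ divides $L_*$.
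\item[(A2)] The number $\fl{(t+d)/\delta}-\fl{t/\delta}-\fl{d/\delta}$ is $0$ or
$1$ for all real $t$ and $d$. We call it a \emph{carry bit}.
\end{itemize}

Now fix a schedule. The \emph{events} of channel $j$ are the elements of
$E_j=W_j\cup(W_j+d_j)$. For an event $t$, let $\tp(t)$ be the largest $i$ with
$t\in E_i$. The events that are \emph{rare for $j$} form the set
\[
S_j=\bigcup\{E_i\mid\delta_i\ge B_j\}.
\]
These sets decrease: $S_1\supseteq\dots\supseteq S_k$. For an interval $Y$, let
$\#_j(Y)$ be the number of $j$-cells that meet $S_j\cap Y$.

A single count $\#_j(Y)$ can take many values, so listing $k$ of them separately
is too expensive. The next lemma shows that they are cheap to list together.

\begin{lemma}
\label{lem:variation}
There is a set $\mathcal N_k$ of at most $3^{13k}$ integer sequences, depending
only on $k$, with the following property. For every schedule and all intervals
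$Y_1\subseteq\dots\subseteq Y_k$ such that $Y_j$ has length at most $2B_j$, the
sequence $(\#_j(Y_j))_{j\le k}$ belongs to $\mathcal N_k$.
\end{lemma}

\begin{proof}
Put $n_j=\#_j(Y_j)$, $n_0=0$, $Y_0=\emptyset$, and
$Z_j=S_j\cap(Y_j\setminus Y_{j-1})$. Consider a $j$-cell counted by $n_j$ that
contains no point of $Z_j$. Then $j>1$, and the cell contains a point of
$S_j\cap Y_{j-1}\subseteq S_{j-1}\cap Y_{j-1}$. It therefore contains a
$(j-1)$-cell counted by $n_{j-1}$. Hence $n_j\le n_{j-1}+|Z_j|$.

The sets $Z_j$ are disjoint. Charge each point of $Z_j$ to a channel $i$ such
that the point lies in $E_i$ and $\delta_i\ge B_j$. All points charged to $i$ lie
in $Y_{j^*}$, where $j^*$ is the largest index with $B_{j^*}\le\delta_i$. This
interval has length at most $2\delta_i$, so it contains at most three points of
$W_i$ and three of $W_i+d_i$. Thus $\sum_j|Z_j|\le6k$.

The sequence $n_0,\dots,n_k$ starts at $0$, is nonnegative, and has total increase
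at most $6k$. Its total decrease is then at most $6k$ as well. Such a sequence is
described by at most $12k$ unit steps up or down and $k$ separators. After
padding, this is a word of length $13k$ over three letters.
\end{proof}

\subsection{A Small Universal Set of Patterns}

The natural address of a write $w\in W_j$ is its cell number modulo $D$. A time
$t$ can afford to describe its cell numbers for the channels close to $\tp(t)$,
because they share most of their binary digits. It cannot afford those for much
faster channels. For these channels, however, $t$ is rare, and we replace the
cell number by a count.

\begin{proposition}
\label{prop:quadratic}
There is a universal set of $2^{O(k)}r^2$ patterns with $5D$ slots.
\end{proposition}

\begin{proof}
Fix a schedule. For $u\in S_j$, let $c_j(u)=\#_j([\beta_j(u),u])$, which lies in
$\{1,\dots,D\}$, and let $\pi_j(u)=\fl{u/B_j}\bmod2$. For $w\in W_j$, define
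\[
\chi_j(w)=
\begin{cases}
(0,\ \fl{w/\delta_j}\bmod D) & \text{if } w\notin S_j\text{ and }w+d_j\notin S_j,\\
(1,\ \pi_j(w),\ c_j(w)) & \text{if } w\in S_j,\\
(2,\ \pi_j(w+d_j),\ c_j(w+d_j)) & \text{if } w\notin S_j\text{ and }w+d_j\in S_j.
\end{cases}
\]
There are $5D$ possible values, which we identify with $[5D]$. The first
component is the \emph{type} of $w$.

\smallskip\noindent\emph{The maps are proper.}
Let $w<w'$ be elements of $W_j$ of the same type with $w'-w<d_j$. Then
$\delta_j\le w'-w<2r\delta_j$. For type $0$, the cell numbers differ by at least
$1$ and at most $2r<D$. For types $1$ and $2$, the addresses are computed from
rare events $u<u'$ with $u'-u=w'-w<B_j$. If $u$ and $u'$ lie in the same block,
then $c_j(u)<c_j(u')$, because they lie in different cells. Otherwise they lie in
adjacent blocks, and $\pi_j(u)\ne\pi_j(u')$.

\smallskip\noindent\emph{A short record for each time.}
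A time that is not an event is served by every pattern. For an event $t$, let
$h=\tp(t)$ and consider five families of intervals:
\begin{gather*}
Y^1_j=[\beta_j(t),t],\qquad Y^2_j=[\beta_j(t-d_j),t],\qquad Y^3_j=[t-d_j,t],\\
Y^4_j=[\beta_j(t),t+d_j],\qquad Y^5_j=[\beta_j(t),\beta_j(t)+B_j).
\end{gather*}
Each family increases with $j$, because the delays increase and the block grids
are nested. For instance,
$\beta_{j+1}(t-d_{j+1})\le\beta_{j+1}(t-d_j)\le\beta_j(t-d_j)$. Each interval
with index $j$ has length at most $2B_j$. The \emph{record} of $t$ consists of:
\begin{enumerate}[label=(\roman*)]
\item the index $h$ and the residue $\fl{Dt/\delta_h}\bmod D^2$;
\item the five sequences $(\#_j(Y^e_j))_{j\le k}$, for $e=1,\dots,5$;
\item for each $j$: the types of $t$ and $t-d_j$, if they belong to $W_j$; the
parities $\pi_j$ of $t-d_j$, $t$, and $t+d_j$; and the carry bit for
$\fl{(t-d_j)/\delta_j}$.
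\end{enumerate}
By Lemma~\ref{lem:variation}, all records of all schedules lie in a fixed set of
size $kD^2\cdot3^{65k}\cdot2^{O(k)}=2^{O(k)}r^2$.

\smallskip\noindent\emph{The record determines the addresses.}
Let $w\in W_j$ with $t\in\{w,w+d_j\}$. Then $j\le h$.

If $w$ has type $0$, then $t\notin S_j$. Since $t\in E_h$, this gives
$\delta_h<B_j$, that is, $\delta_h/D<\delta_j$. Also $D\delta_j\le D\delta_h$. By
(A1), item (i) determines $\fl{t/\delta_j}\bmod D$. By (A2), we obtain
$\fl{w/\delta_j}\bmod D$.

If $w$ has type $1$ or $2$, its address is computed from a rare event
$u\in\{t-d_j,t,t+d_j\}$, and the type tells us which one. The record contains
$\pi_j(u)$, and
\[
c_j(u)=
\begin{cases}
\#_j(Y^1_j) & \text{if } u=t,\\
\#_j(Y^2_j)-\#_j(Y^3_j)+1 & \text{if } u=t-d_j,\\
\#_j(Y^4_j) & \text{if } u=t+d_j\text{ and }\pi_j(u)=\pi_j(t),\\
\#_j(Y^4_j)-\#_j(Y^5_j) & \text{if } u=t+d_j\text{ and }\pi_j(u)\ne\pi_j(t).
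\end{cases}
\]
In the second case, the cell of $u$ is the only one counted by both $c_j(u)$ and
$\#_j(Y^3_j)$. In the last two cases, $u$ lies in the block of $t$ and in the
next block, respectively.

This decoding uses only the record, the delays, and $r$. Decode every possible
record, and fill in undefined or out-of-range entries with slot $1$. The resulting
patterns form a universal set.
\end{proof}

The factor $r^2$ comes from item (i). If each address may instead name the
slowest channel involved, a coarser approximation of time is enough.
Appendix~\ref{app:linear} proves the resulting bound.

\begin{proposition}
\label{prop:linear}
There is a universal set of $(2k)^{O(k)}r$ patterns with at most $5D+4k$ slots.
\end{proposition}

\begin{corollary}
\label{cor:patterns}
There is a universal set of $r\cdot\min\{2^{O(k)}r,(2k)^{O(k)}\}$ patterns with
$O(r)$ slots.
\end{corollary}

\begin{proof}
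If $r\ge k$, both propositions use $O(r)$ slots, and we take the smaller set. If
$r<k$, Proposition~\ref{prop:quadratic} already gives $2^{O(k)}r$ patterns.
\end{proof}

\section{Constructing Compact Tableaux for STL}
\label{sec:tableau}

Fix a formula $\varphi$, and let $n=|\varphi|$ and $r=r(\varphi)$. The tableau
guesses the truth value of every subformula on every interval. It checks untimed
operators locally and timed operators through Lemma~\ref{lem:edges}.

\subsection{States and Transitions}

\paragraph{Channels and Clocks.}
Let $\theta$ be a timed subformula, that is, $\Diamond_I\psi$ or $\square_I\psi$,
and let $a$ and $b$ be the endpoints of $I$. For each marker $m$, we introduce a
channel $(\theta,\op{fall},m)$ with delay $a$ if $a>0$, and a channel
$(\theta,\op{rise},m)$ with delay $b$ if $b<\infty$. There are $k\le4n$ channels
in total. Sort them by delay, and let $\mathcal F$ and the number $M=O(r)$ of
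slots be given by Corollary~\ref{cor:patterns}. If $k=0$, let $\mathcal F$
contain only the empty pattern. Besides the clocks of the channels, there are a
global clock $g$ and a clock $h_\theta$ for each timed subformula $\theta$.

\paragraph{States.}
An ordinary state consists of:
\begin{itemize}
\item a map $v$ from subformulas to $\{0,1\}$ that respects $\mathit{true}$,
$\mathit{false}$, $\wedge$, and $\vee$;
\item a marker $m$, and the status of every bank;
\item for each timed $\theta$, a bit $\ell_\theta$ and a marker $m_\theta$.
\end{itemize}
Its label contains $\lty(m)$ and $[\mu]$ for every atom $\mu$ with $v(\mu)=1$.
For a timed $\theta$ with argument $\psi$, define
\[
(\inb_\theta,\outb_\theta)=
\begin{cases}
(v(\psi),\,v(\theta)) & \text{if }\theta=\Diamond_I\psi,\\
(1-v(\psi),\,1-v(\theta)) & \text{if }\theta=\square_I\psi.
\end{cases}
\]
When $\inb_\theta=0$, the bit $\ell_\theta$ guesses that the current gap is long,
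and $m_\theta$ stores the marker of the cut at which that gap started.

The only final state is an additional state $\send$. It has the label
$\{\ast,\lty(\bullet)\}$ and no outgoing transitions. By convention, its marker
is $\bullet$, its banks are idle, and it has $\inb_\theta=\outb_\theta=0$ and
$\ell_\theta=1$. It gives the value $0$ to until formulas and $1$ to release
formulas. Conditions on $m_\theta$ are ignored at $\send$.

\paragraph{Transitions.}
An initial transition enters each ordinary state in which $v(\varphi)=1$, all
markers are $\bullet$, and all banks are idle. It has no guard. It initializes
the banks and resets $g$ and every $h_\theta$ to $0$.

For a transition from $s$ to $s'$, we mark the components of $s'$ with primes.
For each timed $\theta$, define four conditions:
\begin{align*}
\op{start}_\theta&:\ \inb_\theta=1,\ \inb'_\theta=0,\ \ell'_\theta=1,
&\op{fall}_\theta&:\ \outb_\theta=1,\ \outb'_\theta=0,\\
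\op{end}_\theta&:\ \inb_\theta=0,\ \inb'_\theta=1,\ \ell_\theta=1,
&\op{rise}_\theta&:\ \outb_\theta=0,\ \outb'_\theta=1.
\end{align*}
The tableau contains every transition described by the following rules. A
comparison of cuts such as $(g,m')>(d,\bullet)$ is a single clock constraint once
the markers are known: it means $g>d$ if $m'=\bullet$, and $g\ge d$ if
$m'=\circ$. The same is true of its negation.

\begin{enumerate}[label=(T\arabic*)]
\item \emph{Untimed operators.} For all until and release subformulas,
\begin{align*}
v(\psi_1\until\psi_2)&=v(\psi_1)\wedge\bigl(v(\psi_2)\vee v'(\psi_1\until\psi_2)\bigr),\\
v(\psi_1\release\psi_2)&=v(\psi_1)\vee\bigl(v(\psi_2)\wedge v'(\psi_1\release\psi_2)\bigr).
\end{align*}

\item \emph{Gaps.} If $(\inb_\theta,\inb'_\theta)=(1,0)$, then $m'_\theta=m'$ and
the transition resets $h_\theta:=0$. If $(\inb_\theta,\inb'_\theta)=(0,0)$, then
$\ell'_\theta=\ell_\theta$ and $m'_\theta=m_\theta$. Finally, suppose that
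$(\inb_\theta,\inb'_\theta)=(0,1)$. If $b=\infty$, we require $\ell_\theta=0$.
Otherwise the guard contains $(h_\theta,m')>(b-a,m_\theta)$ when $\ell_\theta=1$,
and its negation when $\ell_\theta=0$.

\item \emph{One-sided intervals.} If $a=0$, then $\op{fall}_\theta$ holds iff
$\op{start}_\theta$ holds. If $b=\infty$, then $\op{rise}_\theta$ does not hold.

\item \emph{Channels.} The transition chooses a pattern
$(p_j,p'_j)_j\in\mathcal F$. For each channel $j$, its guard contains either
$(g,m')>(d_j,\bullet)$ or the negation, and we call the channel \emph{enabled} in
the first case. Each channel takes one step, which is consistent with the
statuses in $s$ and $s'$ and contributes its guards and resets. A write uses slot
$p_j$ and a read uses slot $p'_j$. The channel $(\theta,\op{fall},\hat m)$
\begin{itemize}
\item writes iff $m'=\hat m$ and $\op{fall}_\theta$ holds;
\item reads iff $m'=\hat m$, $\op{start}_\theta$ holds, and the channel is
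enabled.
\end{itemize}
The channel $(\theta,\op{rise},\hat m)$ obeys the same rules with
$\op{rise}_\theta$ and $\op{end}_\theta$ in place of $\op{fall}_\theta$ and
$\op{start}_\theta$.
\end{enumerate}
We denote the resulting tableau by $\mathcal T_\varphi$.

\subsection{Correctness}

\begin{lemma}
\label{lem:sound}
The tableau $\mathcal T_\varphi$ is sound.
\end{lemma}

\begin{proof}
Take a run that ends in $\send$ and matches $\sigma$ and $\mathcal J$. The label
$\ast$ forces $\send$ to occur at position $N$. The labels $\lty(m)$ force the
marker of $s_i$ to be that of $\kappa_i$, and $g$ has the value $t_i$ at each
position $i\ge1$. For a subformula $\theta$, let $V_\theta$ be the union of the
intervals $J_i$ such that $v(\theta)=1$ in $s_i$. We claim that, for non-atomic
$\theta$, the set $V_\theta$ is obtained by applying the top operator of $\theta$
to the sets $V_\psi$ of its arguments.

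For Boolean connectives, this is part of the definition of a state. For until,
unfolding (T1) up to $\send$ shows that $v(\psi_1\until\psi_2)=1$ in $s_i$ iff
there is a position $e$ with $i\le e<N$ such that $\psi_2$ has the value $1$ in
$s_e$ and $\psi_1$ has the value $1$ in $s_i,\dots,s_e$. This says that
$V_{\psi_1\until\psi_2}=V_{\psi_1}\until V_{\psi_2}$. Release is dual.

Let $\theta$ be timed, and let $P_\theta$ and $O_\theta$ be the unions of the
intervals on which $\inb_\theta=1$ and $\outb_\theta=1$, respectively. For both
$\Diamond_I$ and $\square_I$, the claim amounts to $O_\theta=\Diamond_IP_\theta$.
By (T2), the bit $\ell_\theta$ is constant on each gap of $P_\theta$. On a
bounded gap, it is checked against the definition of a long gap when the gap
ends. On the unbounded gap, it is $1$ by the convention for $\send$. Hence
$\op{start}_\theta$ holds on the transition into position $i\ge1$ iff a long gap
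starts at $\kappa_i$, and likewise for $\op{end}_\theta$. Every boundary of
$P_\theta$ or $O_\theta$ above $\kappa_0$ is one of $\kappa_1,\dots,\kappa_N$.

If $a>0$, the steps of the channel $(\theta,\op{fall},m)$ form an execution,
since all banks are idle in $\send$. Lemma~\ref{lem:channel-sound} and (T4) give
\[
\{t+a\mid O_\theta\text{ falls at }(t,m)>\kappa_0\}
=\{t\mid\text{a long gap of }P_\theta\text{ starts at }(t,m)>\kappa_0+a\}.
\]
For the two markers together, this is condition (F). If $b<\infty$, the rise
channels give (R) in the same way. Rule (T3) gives (F) when $a=0$ and (R) when
$b=\infty$. The claim now follows from Lemma~\ref{lem:edges}.

The labels ensure that $V_\mu\subseteq\sem\mu$ for every atom $\mu$. By the claim
and monotonicity, $V_\theta\subseteq\sem\theta$ for every subformula. Since
$v(\varphi)=1$ in $s_0$, we conclude that $0\in\sem\varphi$.
\end{proof}

\begin{lemma}
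\label{lem:complete}
The tableau $\mathcal T_\varphi$ is complete.
\end{lemma}

\begin{proof}
Let $\sigma$ satisfy $\varphi$, and let $\mathcal J$ be fully stable. For $i<N$,
give $s_i$ the actual truth values on $J_i$ and the marker of $\kappa_i$. Define
$P_\theta$ and $O_\theta$ as above, so that $O_\theta=\Diamond_IP_\theta$. On the
gaps of $P_\theta$, give $\ell_\theta$ and $m_\theta$ their intended values.
Elsewhere, set them to $0$ and $\bullet$. Let $s_N=\send$. Then (T1) and (T2)
hold, and (T3) holds by Lemma~\ref{lem:edges}.

For channel $j$, let $W_j$ be the set of times at which (T4) requires it to
write, and let $\hat m$ be its marker. By Lemma~\ref{lem:edges}, it is required
to read precisely at the cuts $(w+d_j,\hat m)$ with $w\in W_j$. These are cuts of
$\mathcal J$, since they are boundaries of $P_\theta$. If $b<\infty$, distinct
elements of $W_j$ are at least $b-a\ge b/r\ge d_j/r$ apart. If $b=\infty$, then
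$|W_j|\le1$. So $(W_1,\dots,W_k)$ is a schedule.

Take an addressing under which every time is served by $\mathcal F$.
Lemma~\ref{lem:channel-complete} gives an execution of each channel, and these
executions determine the bank statuses. Each channel takes its step for time $t$
at the cut $(t,\hat m)$, and does nothing at the other cuts. At position $i$,
choose a pattern that serves $t_i$. It supplies the slots that the executions
use, so (T4) holds. The initial transition has no guard and resets every clock,
so the run matches from every valuation.
\end{proof}

\subsection{Size of the Tableau}

\begin{theorem}
\label{thm:main}
Every STL formula $\varphi$ of size $n$ and resolution $r$ has a sound and
complete tableau with $O(nr)$ clocks, $2^{O(n)}$ states, and at most
\[
r\cdot\min\{2^{O(n)}r,\ n^{O(n)}\}
\]
transitions. The implied constants are absolute.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it remains to measure
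$\mathcal T_\varphi$. It has at most $1+n+2k(M+1)=O(nr)$ clocks, and a state
consists of $O(n)$ bits. There is at most one initial transition per state. Any
other transition is determined by its source, its target, a pattern, the set of
enabled channels, and the kind of operation performed by each of the $2k$ banks.
This gives $2^{O(n)}|\mathcal F|$ transitions, and
Corollary~\ref{cor:patterns} bounds $|\mathcal F|$.
\end{proof}

The saving is not hidden in the transition labels. Each label has $O(nr)$
constraints and resets, and uses only the constants $0$, $a$, $b$, $b-a$, $2a$,
and $2b$ for intervals of $\varphi$. The translation of~\cite{ylb} into hybrid
automata turns states into modes and transitions into jumps, so the hybrid
automaton obtained from $\mathcal T_\varphi$ obeys the same size bounds.

\section{Lower Bounds}
\label{sec:lower}

For integers $q,r\ge1$, let
\[
\varphi_{q,r}=\square_{[0,\infty)}\bigwedge_{i=1}^{q}
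\Bigl(\bigl(\mathit{req}_i\le0\ \vee\ \Diamond_{[r-1,r]}\,\mathit{ack}_i\ge1\bigr)
\wedge\bigl(z_i\ge1\ \vee\ z_i\le-1\bigr)\Bigr).
\]
This formula has size $\Theta(q)$ and resolution $r$. We answer every request at
the last possible moment. If the tableau does not measure that delay with a
dedicated clock, it also accepts a signal in which the request comes slightly
too early.

\begin{theorem}
\label{thm:lower}
Every sound and weakly complete tableau for $\varphi_{q,r}$ has at least $qr$
clocks, $2^q$ states, and $2^qqr$ transitions.
\end{theorem}

\begin{proof}
Let $G$ be the additive group generated by the constants in the guards and resets
of the tableau. Since $G$ is countable, we can choose \emph{request times}
\[
u_{i,l}\in\Bigl(l-1+\frac{l-1}{r},\ l-1+\frac lr\Bigr)
\qquad(1\le i\le q,\ 1\le l\le r)
\]
in pairwise distinct cosets of $G$, none of which is $G$ itself. They lie in
$(0,r)$, and $u_{i,l+1}-u_{i,l}>1$.

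Fix signs $\zeta\in\{-1,1\}^q$. Define a signal $\sigma$ on $[0,2r)$ by letting
$z_i=\zeta_i$ throughout, $\mathit{req}_i=1$ at the times $u_{i,l}$, and
$\mathit{ack}_i=1$ at the times $u_{i,l}+r$. At all other times, $\mathit{req}_i$
and $\mathit{ack}_i$ are $0$. This signal has finite variability and satisfies
$\varphi_{q,r}$. Fix a partition $\mathcal J$ and a run that witness its
recognition.

\smallskip\noindent\emph{Claim.}
For each request time $u$, there is a clock $c_u$ whose last reset before time
$r$ occurs at a time in $u+G$.

Suppose that this fails for $u=u_{i,l}$. Let $Z$ be the finite set consisting of
the times of the cuts of $\mathcal J$, the request times, and the acknowledgement
times. Let $Z'=Z\cap(u+G)\cap(0,r)$. For small $\varepsilon>0$, take an increasing
piecewise linear bijection $\gamma$ of $[0,2r]$ that moves $Z'$ to the left by
$\varepsilon$ and fixes $Z\setminus Z'$. We show that the same run matches
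$\sigma\circ\gamma^{-1}$ and $\gamma(\mathcal J)$. Its labels still hold, so only
the finitely many clock constraints along the run need to be checked.

Consider a constraint $c\bowtie a$ tested at time $t$, where $c$ was last reset
at time $t'\le t$ to the value $a'$. If $t-t'+a'\ne a$, the outcome is unchanged
for small $\varepsilon$. Otherwise $t-t'\in G$. The clock value changes only if
exactly one of $t$ and $t'$ lies in $Z'$. In that case both lie in $u+G$, so
neither is $0$, and we must have $t'<r\le t$. Then $c$ is a clock as in the
claim, contrary to our assumption.

Next, consider a constraint $c\bowtie a$ tested at time $t$ on a clock that has
not yet been reset. It holds for every initial valuation, so it is a lower bound
that is satisfied by the value $t$. If $t=a$, then $t\in G$ and $t$ does not move.
If $t>a$, this remains true for small $\varepsilon$.

Thus $\sigma\circ\gamma^{-1}$ is recognized. It has a request at $u-\varepsilon$,
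and its acknowledgements are those of $\sigma$. For small $\varepsilon$, the
variable $\mathit{ack}_i$ is $0$ throughout
$[u-\varepsilon+r-1,\ u-\varepsilon+r]$. This contradicts soundness and proves
the claim.

\smallskip
The cosets $u+G$ are disjoint, so the $qr$ clocks $c_u$ are distinct, and so are
the times of their last resets before $r$. The transitions that perform these
resets are also distinct. Indeed, if the same transition served $u$ and, at a
later time, $u'$, it would reset $c_u$ again before time $r$.

Each of these $qr$ transitions enters a state that is matched with an interval
of $\mathcal J$. For every $i$, the label of that state contains the one atom on
$z_i$ that is true in $\sigma$, and not the other. For if it contained neither,
we could set $z_i=0$ on the interval and obtain a recognized signal that violates
$\varphi_{q,r}$. The state therefore determines $\zeta$. The $2^q$ choices of
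$\zeta$ give at least $2^q$ states and $2^qqr$ transitions.
\end{proof}

A complete tableau is weakly complete, so Theorems~\ref{thm:main}
and~\ref{thm:lower} combine as follows.

\begin{corollary}
In the worst case over formulas of size at most $n$ and resolution at most $r$,
for $n$ at least an absolute constant, sound and complete tableaux require
$\Theta(nr)$ clocks, $2^{\Theta(n)}$ states, and $2^{\Theta(n+\log r)}$
transitions. A single tableau attains all three upper bounds. For each fixed such
$n$, the worst-case number of transitions is $\Theta(r)$.
\end{corollary}

\section{Related Work}
\label{sec:related}

\paragraph{Tableaux for STL.}
The tableau model, the requirement of completeness for every fully stable
partition, and the application to hybrid systems are due to Yu, Lee, and
Bae~\cite{ylb}. Their states are sets of clocked obligations, which accounts for
the factor $r$ in the exponent. Our construction replaces their expansion rules
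and keeps the interface of the resulting tableau.

\paragraph{MITL-to-Automata Translations.}
Alur, Feder, and Henzinger~\cite{afh} showed that non-singular intervals leave
only boundedly many obligations pending. Maler, Ni\v{c}kovi\'c, and
Pnueli~\cite{mnp} and Ferr\`ere et al.~\cite{fmnp} developed compositional
testers that guess the output of an operator and verify it later. Our
Lemma~\ref{lem:edges} is a version of their reasoning. Allocating a constant
number of clocks to each time step, as in our addresses of type $0$, goes back
to~\cite{afh}. Roohi and Viswanathan~\cite{rv} adapt the step to the interval.

\paragraph{Reducing the Number of Locations.}
Over timed words, MightyL~\cite{mightyl} uses a number of locations per operator
that is exponential in the resolution. Akshay et al.~\cite{aggs} avoid this with
generalized timed automata, and Ho et al.~\cite{mightyppl} obtain a polynomial
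number per operator in ordinary timed automata. Bouyer, Srivathsan, and
Vishwanath~\cite{bsv} bound the number of obligations without building an
automaton. These works treat each operator separately. We know of no earlier
translation that coordinates clocks across operators, or that has size
$2^{O(n)}r^{O(1)}$ while taking only one transition per interval.

\paragraph{Resets to Constants.}
Resets to nonzero constants are known to make timed automata more
concise~\cite{bc}. They belong to the model of~\cite{ylb}, whose rules use them,
and our banks rely on them to mark a slot as free. We do not claim our upper
bounds for automata that can reset clocks only to $0$.

\paragraph{Lower Bounds.}
Raj Mohan and D'Souza~\cite{md} determine how many clocks each step of an
inductive monitoring construction for MITL needs. Theorem~\ref{thm:lower} is less
precise for one operator, but it applies to arbitrary tableaux for a whole
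formula and also counts transitions. Its perturbation argument is of a standard
kind in the theory of timed automata; see, for example,~\cite{bpdg}.

\section{Concluding Remarks}
\label{sec:conclusion}

The resolution of an STL formula determines how many clocks its tableau needs.
It need not affect the number of states, and it contributes at most a quadratic
factor to the number of transitions. This remains true when the tableau may move
only at the truth changes of subformulas.

One quantitative gap is left. The lower bound on transitions is $2^{\Omega(n)}r$,
whereas our two schemes give $2^{O(n)}r^2$ and $n^{O(n)}r$. A universal set of
$2^{O(k)}r$ patterns with $O(r)$ slots would close the gap, but we have neither
constructed one nor ruled it out. We have also not optimized the constants or
implemented the construction. Since the cost of reachability analysis depends on
the clocks as well as on the modes, the practical effect of the smaller tableau
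remains to be measured.

\appendix

\section{Addressing with Linearly Many Patterns}
\label{app:linear}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We keep the notation of Section~\ref{sec:address}. Let $K$ be the least power of
two with $K\ge k$, and let $D_{ij}=\max\{1,\,2B_j/\delta_i\}$, which is also a
power of two.

Fix a schedule and $w\in W_j$. Let $u$ be the element of $\{w,w+d_j\}$ with the
larger value of $\tp$, taking $u=w$ in case of a tie, and let $i=\tp(u)$. Let the
bit $e$ record whether $u=w$. Let the bit $e'$ record whether $u\in W_i$; if not,
then $u\in W_i+d_i$. Define
\[
\chi_j(w)=
\begin{cases}
(0,\ \fl{w/\delta_j}\bmod D) & \text{if }\delta_i\le K\delta_j,\\
(1,\ e,\ e',\ i,\ \fl{u/\delta_i}\bmod D_{ij}) & \text{otherwise.}
\end{cases}
\]
In the second case $D_{ij}\le1+D/K$, because $\delta_i\ge2K\delta_j$. So channel
$j$ has at most $D+4k(1+D/K)\le5D+4k$ possible addresses. We number them in a
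fixed way.

\smallskip\noindent\emph{The maps are proper.}
Addresses of the first kind are handled as in
Proposition~\ref{prop:quadratic}. Suppose that $w,w'\in W_j$ satisfy
$0<|w-w'|<d_j$ and have addresses of the second kind with the same $e$, $e'$, and
$i$. The corresponding events $u$ and $u'$ satisfy $|u-u'|=|w-w'|$. Both lie in
$W_i$ or both lie in $W_i+d_i$, so $\delta_i\le|u-u'|<B_j$. The numbers of their
$i$-cells thus differ by at least $1$ and at most $B_j/\delta_i<D_{ij}$. Hence
the addresses differ.

\smallskip\noindent\emph{A short record for each time.}
For an event $t$, record $h=\tp(t)$ and $\fl{Kt/\delta_h}\bmod2KD$. For each $j$
and each $w\in W_j\cap\{t,t-d_j\}$, also record the kind of $\chi_j(w)$, the
values $e$, $e'$, and $i$, and a carry bit. The carry bit passes from
$\fl{t/\delta_j}$ to $\fl{w/\delta_j}$ for the first kind, and from
$\fl{t/\delta_i}$ to $\fl{u/\delta_i}$ for the second. The number of possible
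records is $k\cdot2KD\cdot(O(k))^{2k}=(2k)^{O(k)}r$.

\smallskip\noindent\emph{The record determines the addresses.}
Since $t\in\{w,w+d_j\}$, we have $j\le h\le i$. We apply (A1) with
$\delta_*=\delta_h/K$ and $L_*=2KD$, so that $L_*\delta_*=2B_h$. For the first
kind, $\delta_*\le\delta_i/K\le\delta_j$ and $D\delta_j\le B_h$, so we obtain
$\fl{t/\delta_j}\bmod D$. For the second kind, there is nothing to determine if
$D_{ij}=1$. Otherwise $\delta_*\le\delta_i$ and $D_{ij}\delta_i=2B_j\le2B_h$, so
we obtain $\fl{t/\delta_i}\bmod D_{ij}$. The offsets $w-t$ and $u-t$ are known
elements of $\{-d_j,0,d_j\}$, and (A2) yields $\chi_j(w)$. Decoding all possible
records, as before, gives a universal set.
\end{proof}

\end{document}
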